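# Weak limits of holomorphic sectional curvature and positivity of the canonical bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Zheng proved that the canonical bundle is ample if a fixed Kähler class contains metrics whose holomorphic sectional curvature has supremum tending to zero and whose negative part has capacity bounded below. We extend this to arbitrary Hermitian metrics, with no control on their size, eccentricity or torsion. On a projective manifold, or a compact Kähler manifold with nef canonical bundle, we show that general type needs no pointwise curvature bound: it suffices that the positive part tends to zero in $L^1$, or cancels in a weak limit. As an application, every subvariety meeting the negative locus of a quasi-negative Hermitian metric on a compact Kähler manifold is of general type.

## 1. Introduction

Let $(X,\omega)$ be a compact connected Kähler manifold of dimension $n\ge2$, and put $dd^c=\sqrt{-1}\,\partial\bar\partial$. We identify a real $(1,1)$-form $\alpha$ with the function $\alpha(v)=\alpha_{k\bar l}v^k\bar v^l$ on $T^{1,0}X$. For a Hermitian metric $h$, let $H_h$ be its Chern holomorphic sectional curvature. The quantity $H_h(v)h(v)$ is unchanged when $h$ is multiplied by a constant.

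### Known results

Wu–Yau [WY1, WY2], Tosatti–Yang [TY] and Diverio–Trapani [DT] proved that $K_X$ is ample if $X$ has a Kähler metric with quasi-negative $H$. This means that $H\le0$ everywhere and $H<0$ in all directions at some point. The strongest extensions I know are the following.

* **Zhang–Zheng** [ZZ, Theorem 1.14]. Let $\omega_i\in[\omega]$ be Kähler metrics with $H_{\omega_i}\le\mu_i\searrow0$. Put $\eta_i=(\max_vH_{\omega_i}(v))^-\omega_i$, where $x^\pm=\max(\pm x,0)$. Then $K_X$ is ample if
$$\limsup_i\int_X\min\{\eta_i^n/\omega^n,1\}\,\omega^n>0.\tag{1}$$
Broder–Tang [BT] gave Hermitian versions of the associated gap theorem. They use a pointwise bound on the real bisectional curvature, which is stronger than a bound on $H$.
* **Wan** [W] proved that $K_X$ is ample if $X$ has a Hermitian metric with quasi-negative $H$. Nefness under $H\le0$ is due to Tang [T].
* Compact hyperbolic manifolds have ample canonical bundle, by **OpenAI** [OAI] in the Kähler case and **Qin–Tian** [QT2] in general (see also [LSWZ]). Their subvarieties are of general type [QT2]. For Kähler metrics with $H<0$, the last statement is due to **Guenancia** [G].

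Each of these results needs either hyperbolicity or a small upper curvature bound at every point.

### New results

**Theorem A.** *Assume that $X$ is projective or that $K_X$ is nef. Let $h_i$ be Hermitian metrics and $\xi_i$ continuous real $(1,1)$-forms with*
$$H_{h_i}(v)\,h_i(v)\le-\xi_i(v)\qquad(v\ne0).\tag{2}$$
*Suppose that the $\xi_i$ are bounded in $L^1$ and converge weakly to a positive current $\xi$, not necessarily closed. If the absolutely continuous part $\xi_{ac}$ is positive definite on a set of positive measure, then $K_X$ is big.*

**Theorem B.** *Let $h_i$ be Hermitian metrics and $\theta_i,\eta_i$ continuous semipositive $(1,1)$-forms with $H_{h_i}(v)h_i(v)\le\theta_i(v)-\eta_i(v)$. Suppose that, for some $q\in(0,1/n)$,*
$$\int_X\theta_i\wedge\omega^{n-1}\to0,\qquad\limsup_i\int_X(\eta_i^n/\omega^n)^q\,\omega^n>0.$$

*(a) If $X$ is projective or $K_X$ is nef, then $K_X$ is big.*

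*(b) If $X$ contains no rational curve, then $K_X$ is ample. There are no rational curves if the $\theta_i$ are smooth and closed.*

The Zhang–Zheng theorem follows from (b) with $h_i=\omega_i$ and $\theta_i=\mu_i\omega_i$, since $\min(x,1)\le x^q$. As $\log^+x\le x^q/q$, the threshold $K_0$ in the ampleness criterion [ZZ, Theorem 1.15] can be replaced by $0$. Wan's theorem is the case of a constant sequence with $\theta_i=0$.

Put $k_h(x)=\max_{0\ne v\in T_x^{1,0}X}H_h(v)h(v)/\omega(v)$.

**Corollary 1 (integral gap).** *Let $X$ be as in Theorem A and not of general type. For each $\delta>0$ there is $\varepsilon>0$ such that every Hermitian metric $h$ with $\int_{\{k_h\le-\delta\}}\omega^n\ge\delta$ satisfies $\int_Xk_h^+\,\omega^n\ge\varepsilon$.*

**Corollary 2.** *If $h$ is a Hermitian metric on the compact Kähler manifold $X$ with $H_h\le0$, then every positive-dimensional irreducible subvariety through a point where $H_h<0$ is of general type. The subvariety may be singular.*

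All of these follow from a criterion for measurable, possibly degenerate metrics. In a chart, let $(x,v)$ be the coordinates on $T^{1,0}X$. For $w\in\mathbb C^n$ put
$$Z_w=\sum_k v^k\frac{\partial}{\partial x^k}+\sum_kw^k\frac{\partial}{\partial v^k}.$$

**Definition.** A bounded measurable semipositive $(1,1)$-form $h$ is *weakly quasi-negative* if there are $\delta>0$ and a set $E$ of positive measure with the following properties. First, $\operatorname{tr}_\omega h\ge\delta$ on $E$. Second, with $\eta=\delta\mathbf 1_E\,\omega$,
$$Z_w\bar Z_wh\ge\eta(v)h(v)\tag{3}$$
holds in the sense of distributions on $\{v\neq0\}$, in every chart and for every $w$.

**Theorem C.** *If $X$ is projective or $K_X$ is nef, and $X$ carries a weakly quasi-negative form, then $K_X$ is big.*

The manifold is Kähler throughout. We do not address the quasi-negative problem on general compact complex manifolds.

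### Method

Wan [W] introduced the idea of putting $\operatorname{tr}_gh$ into the auxiliary equation, by prescribing $(\operatorname{tr}_gh)g^n$. We prescribe $(1+\operatorname{tr}_gh)^{1/2}g^n$ instead. With this exponent the curvature integral is bounded by an intersection number. The main new estimate, Lemma 4, is a uniform integrability bound for the solutions that involves neither the torsion of $h$ nor a lower bound for $h$. It lets us discard positive curvature on sets of small measure.

## 2. Curvature formulas

For a Hermitian metric $h$ put $Q_h(v)=-R^h(v,\bar v,v,\bar v)=-H_h(v)h(v)^2$. Let $f(\zeta)$ be a holomorphic disc with $f'(0)=v$ and $f''(0)=w$. With $D_v=\sum v^k\partial/\partial x^k$, we have
$$\partial_\zeta\partial_{\bar\zeta}h(f')\big|_{0}=Z_w\bar Z_wh=(D_v\bar D_vh)(v)+2\operatorname{Re}\,(D_vh)(v,\bar w)+h(w).\tag{4}$$
Completing the square gives the classical formula
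$$Q_h(v)=\min_wZ_w\bar Z_wh.\tag{5}$$
Replacing $w$ by $w+\lambda v$ in (4) and minimizing over $\lambda\in\mathbb C$ gives
$$Z_w\bar Z_w\log h\ge Q_h(v)/h(v).\tag{6}$$
For a real function $u$,
$$Q_{e^uh}(v)=e^u\big(Q_h(v)+dd^cu(v)\,h(v)\big).\tag{7}$$

Let $g$ be a Kähler metric. Norms, the pairing $\langle\cdot,\cdot\rangle$, the connection $\nabla$ and $\Delta=\operatorname{tr}_gdd^c$ refer to $g$. Let $\mathbb E$ be the average over a standard complex Gaussian vector $v$ for $g$. In a unitary frame,
$$\mathbb E[v^i\bar v^jv^k\bar v^l]=\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}.$$
Hence $\mathbb E[\alpha(v)\beta(v)]=\operatorname{tr}_g\alpha\operatorname{tr}_g\beta+\langle\alpha,\beta\rangle$. If $\alpha,\beta\ge0$, then $0\le\langle\alpha,\beta\rangle\le\operatorname{tr}_g\alpha\operatorname{tr}_g\beta$. Write
$$S=\operatorname{tr}_gh,\qquad\mathcal Q=\mathbb E[Q_h(v)].$$

The next lemma is a weighted inequality form of the integrated Chern–Lu identity of [QT1, W].

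**Lemma 1.** *On a compact manifold, for all smooth real functions $u,\psi$,*
$$\int e^u\Big[\mathcal Q+S\Delta(u+2\psi)+\langle dd^c(u+2\psi)+2\operatorname{Ric}(g),h\rangle-2S|\partial\psi|^2\Big]g^n\le0.$$

*Proof.* By (7) we may replace $h$ by $e^uh$ and assume $u=0$. At the centre of $g$-normal coordinates,
$$\partial_i\partial_{\bar j}h_{k\bar l}=\nabla_{\bar j}\nabla_ih_{k\bar l}-R^g_{i\bar jk\bar p}h_{p\bar l}.$$
Use (4) and (5) there with $w=\lambda v$, where $\lambda=\partial\psi(v)$. Averaging gives
$$\mathcal Q\le\mathbb E[(\nabla_{\bar v}\nabla_vh)(v)]-2\langle\operatorname{Ric}(g),h\rangle+2\operatorname{Re}\mathbb E[\bar\lambda(\nabla_vh)(v)]+\mathbb E[|\lambda|^2h(v)].$$
The fourth-moment tensor is parallel, so the first term on the right integrates to zero. After integration by parts, the third becomes
$$-2\mathbb E[dd^c\psi(v)h(v)]=-2S\Delta\psi-2\langle dd^c\psi,h\rangle.$$
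The fourth is at most $2S|\partial\psi|^2$. ∎

## 3. The auxiliary equation

In this section $(Y,\omega)$ is any compact connected Kähler $n$-fold. We fix a smooth positive volume form $p$ and put $\rho=dd^c\log p=-\operatorname{Ric}(p)$.

**Lemma 2.** *For every Hermitian metric $h$ there are a constant $c>0$ and a Kähler metric $g=\omega+dd^c\varphi$, with $\sup\varphi=0$, such that*
$$(1+\operatorname{tr}_gh)^{1/2}g^n=c\,p.\tag{8}$$
*We have $c\int p\ge\int\omega^n$. If $h\le C_0\omega$, then $g^n\le C\omega^n$ and $|\varphi|\le C$, where $C$ depends only on $(Y,\omega)$, $C_0$ and an upper bound for $\sup(p/\omega^n)/\int p$.*

*Proof.* In terms of the eigenvalues $\lambda_k$ of $g$ with respect to $h$, the equation is $F(\lambda)=\log(cp/h^n)$, where
$$F(\lambda)=\sum\log\lambda_k+\tfrac12\log(1+S),\qquad S=\sum\lambda_k^{-1}.$$
Székelyhidi [Sz, Theorem 2] proves a priori $C^{2,\alpha}$ estimates for such equations on compact Hermitian manifolds. For a symmetric function on the positive orthant, the following properties suffice.

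1. *Ellipticity.* Here $\lambda_k\,\partial F/\partial\lambda_k\ge1/2$.
2. *Concavity.* The second derivative of $F$ in the direction $(a_k\lambda_k)_k$ is
$$-\sum a_k^2+\frac{\sum a_k^2/\lambda_k}{1+S}-\frac{(\sum a_k/\lambda_k)^2}{2(1+S)^2}\le0.$$
3. *$F\to-\infty$ at the boundary and $F\to+\infty$ along rays.* This holds because $e^{2F}=\sigma_n(\sigma_n+\sigma_{n-1})$, where the $\sigma_k$ are the elementary symmetric polynomials.
4. *The zero function is a $\mathcal C$-subsolution.* This means that the level sets of $F$ in $\{\lambda\ge\lambda(\omega)\}$ are bounded, and follows from $F\ge\sum\log\lambda_k$.

Consider the path
$$F(\lambda(g_s))=(1-s)F(\lambda(\omega))+s\log(p/h^n)+b_s,\qquad0\le s\le1.$$
Evaluating at the extrema of the potential bounds the constants $b_s$. The a priori estimate and Schauder theory then give closedness. The linearization $L$ is elliptic of index zero. By the maximum principle, its kernel consists of the constants and its range contains no nonzero constant. So $(\dot\varphi,\dot b)\mapsto L\dot\varphi-\dot b$ is onto, which gives openness.

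Integrating (8) gives
$$\int\omega^n\le c\int p\le\int(1+C_0\operatorname{tr}_g\omega)g^n=(1+nC_0)\int\omega^n.$$
Thus $g^n\le cp\le C\omega^n$. Yau's uniform estimate [Y], which uses only this upper bound, controls $\varphi$. ∎

For this solution put
$$\ell=\log(1+S),\qquad\vartheta=\frac S{1+S}=1-e^{-\ell},\qquad W=\operatorname{tr}_g\omega.$$
Then $2\operatorname{Ric}(g)=dd^c\ell-2\rho$ and $\Delta\varphi=n-W$. For a smooth real function $y$, Lemma 1 with $u=y-\ell$ and $\psi=-y/2$ gives
$$\int e^y\Big[\frac{\mathcal Q-2\langle\rho,h\rangle}{1+S}-\vartheta\Delta\ell-\frac\vartheta2|\partial y|^2\Big]g^n\le0.\tag{9}$$

**Lemma 3.** *If $\sigma\ge0$ is a continuous form with $\rho\le\sigma$, then*
$$\int\frac{\mathcal Q}{1+S}\,g^n\le2n\int\sigma\wedge g^{n-1}.$$

*Proof.* Take $y=0$ in (9). We have $-\int\vartheta\Delta\ell\,g^n=\int e^{-\ell}|\partial\ell|^2g^n\ge0$ and $\langle\rho,h\rangle\le S\operatorname{tr}_g\sigma$. ∎

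**Lemma 4 (uniform integrability).** *Suppose that $h\le C_0\omega$ and $Q_h(v)\ge-C_0\,\omega(v)h(v)$. Then for $L\ge2$,*
$$\int_{\{W\ge e^{2L}\}}Wg^n\le CL^{-1/2},$$
*where $C$ depends only on $Y,\omega,p,C_0$.*

*Proof.* All integrals in this proof are against $g^n$. The integral $\int W$ is cohomological, $S\le C_0W$, and $\varphi$ is bounded. Therefore
$$\int S\le C,\qquad\int|\partial\varphi|^2=\int\varphi(W-n)\le C.\tag{10}$$

*Step 1: the energy of $\ell$.* Since $\mathcal Q\ge-2C_0SW$, there is a uniform $A>0$ with $\mathcal Q-2\langle\rho,h\rangle\ge-ASW$. Take $y=\ell-A\varphi$ in (9). Since $\Delta\ell=\Delta y+A(n-W)$, the terms containing $W$ cancel, and
$$\int e^y\vartheta\Big(-\Delta y-\frac12|\partial y|^2\Big)\le An\int e^y\vartheta=An\int e^{-A\varphi}S\le C.$$
As $\partial\vartheta=e^{-\ell}\partial\ell$, the left side equals
$$\frac12\int e^y\vartheta|\partial y|^2+\int e^{-A\varphi}\big(|\partial\ell|^2-A\operatorname{Re}\langle\partial\ell,\partial\varphi\rangle\big).$$
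Cauchy–Schwarz and (10) now give
$$\int|\partial\ell|^2\le C.\tag{11}$$

*Step 2: a Chern–Lu inequality.* Choose a $g$-unitary frame in which $\omega$ is diagonal, with entries $\nu_l\le W$. The Chern–Lu formula gives
$$\Delta W\ge\sum_{i,k,l}\nu_l^{-1}|\nabla_i\omega_{k\bar l}|^2+\langle\operatorname{Ric}(g),\omega\rangle-CW^2.$$
Put $\hat\omega=\omega/W$, so that $0\le\hat\omega\le g$. We have $\nabla_i\omega=W\nabla_i\hat\omega+(\partial_iW)\hat\omega$, and $\nabla_i\hat\omega$ is trace free. The sum above therefore equals
$$W^2\sum\nu_l^{-1}|\nabla_i\hat\omega_{k\bar l}|^2+\frac{|\partial W|^2}W.$$
Writing $|\nabla\hat\omega|^2=\sum|\nabla_i\hat\omega_{k\bar l}|^2$, we obtain
$$\Delta\log W\ge|\nabla\hat\omega|^2+\tfrac12\langle dd^c\ell,\hat\omega\rangle-CW.\tag{12}$$

*Step 3: a cutoff of small energy.* Let $\chi$ be smooth, equal to $0$ on $(-\infty,L]$ and to $1$ on $[2L,\infty)$, with $0\le\chi'\le2/L$. We evaluate $\chi$ and $\chi'$ at $\log W$. Multiply (12) by $\chi$ and integrate by parts:
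$$\int\big(\chi'|\partial\log W|^2+\chi|\nabla\hat\omega|^2\big)\le C+\frac12\int|\partial\ell|\big(\chi'|\partial\log W|+\sqrt n\,\chi|\nabla\hat\omega|\big).$$
By Cauchy–Schwarz and (11), $\int\chi'|\partial\log W|^2\le C$. Hence $\int|\partial\chi|^2\le C/L$. Using (10) and $\int\chi\le e^{-L}\int W$, we conclude that
$$\int\chi W=n\int\chi+\operatorname{Re}\int\langle\partial\chi,\partial\varphi\rangle\le Ce^{-L}+CL^{-1/2}.\qquad∎$$

Let $\eta$ be a bounded measurable semipositive form. Call a sequence of Hermitian metrics $h_j$ *adapted to $\eta$* if there are a constant $C_0$ and functions $e_j\ge0$, tending to zero in measure, such that
$$h_j\le C_0\omega,\qquad Q_{h_j}(v)\ge-C_0\,\omega(v)h_j(v),\qquad Q_{h_j}(v)\ge\eta(v)h_j(v)-e_j\,\omega(v)^2.\tag{13}$$

**Proposition 5.** *Let $h_j$ be adapted to $\eta$, let $g_j$ solve (8) for $h_j$, and let $\sigma$ be as in Lemma 3. Then, as $j\to\infty$,*
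$$\int\vartheta_j(\operatorname{tr}_{g_j}\eta)\,g_j^n\le2n\int\sigma\wedge g_j^{n-1}+o(1).$$

*Proof.* Fix a large $N$ and put $G_j=\{W_j\le N,\ e_j\le N^{-3}\}$. By (13),
$$\vartheta_j\operatorname{tr}_{g_j}\eta-\frac{\mathcal Q_j}{1+S_j}\le\begin{cases}2e_jW_j^2\le2/N&\text{on }G_j,\\ CW_j&\text{everywhere.}\end{cases}$$
By Lemma 4 and $g_j^n\le C\omega^n$,
$$\int_{Y\setminus G_j}W_jg_j^n\le\frac C{\sqrt{\log N}}+CN\int_{\{e_j>N^{-3}\}}\omega^n.$$
Apply Lemma 3, let $j\to\infty$, and then let $N\to\infty$. ∎

## 4. Smoothing

**Proposition 6.** *Let $h$ be weakly quasi-negative on $X$, with $\eta$ as in (3). There are Hermitian metrics $h_j$, adapted to $\eta$, that converge to $h$ in measure.*

*Proof.* Take finitely many charts and a subordinate partition of unity $\chi_\alpha=r_\alpha^2$, with $r_\alpha$ smooth. Let $h_\alpha^\varepsilon$ be the standard mollification of the coefficients of $h$ in chart $\alpha$. The field $Z_w$ commutes with translations in $x$, so (3) gives, pointwise,
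$$Z_w\bar Z_wh^\varepsilon_\alpha\ge\big(\eta(v)h(v)\big)^\varepsilon_\alpha\ge0.\tag{14}$$

*Step 1: symmetrized derivatives.* By (14),
$$Z_0\bar Z_0\big(h_\alpha^\varepsilon(v)^2\big)\ge2|Z_0h_\alpha^\varepsilon|^2.$$
Testing against cutoff functions shows that $Z_0h\in L^2_{loc}$. This is a polynomial in $v,\bar v$, so its coefficients $\partial_ih_{k\bar l}+\partial_kh_{i\bar l}$ lie in $L^2_{loc}$.

Consequently, at almost every point, $h_\alpha^\varepsilon$ and its symmetrized first derivatives converge to those of $h$. This remains true in any other chart, because under a coordinate change the symmetrized derivatives are expressed through themselves and the coefficients of the form.

*Step 2: $h_\alpha^\varepsilon-h_\beta^\varepsilon\to0$ uniformly on $\operatorname{supp}\chi_\alpha\cap\operatorname{supp}\chi_\beta$.* Take a convergent sequence $x_k$ in this set and $\varepsilon_k\to0$. In chart $\alpha$, a subsequence of the coefficient matrices $m_k(z)=h(x_k+\varepsilon_kz)$ converges weak-$*$ to a bounded matrix function $m$ on $\mathbb C^n$. It satisfies $Z_0\bar Z_0m\ge0$.

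Let $m'$ be a mollification of $m$. The function $\zeta\mapsto m'_{z+\zeta v}(v)$ is bounded and subharmonic on $\mathbb C$, hence constant. In particular,
$$m'_z(v-z/R)=m'_{Rv}(v-z/R)\qquad(R>0).$$
Thus $m'_z(v)=m'_{Rv}(v)+O(1/R)$ as $R\to\infty$, so $m'_z$ does not depend on $z$. Therefore $m$ is constant.

Up to $O(\varepsilon_k)$, both $h_\alpha^{\varepsilon_k}(x_k)$ and $h_\beta^{\varepsilon_k}(x_k)$ are integrals of $m_k$ against uniformly convergent probability densities supported in a fixed ball. Both therefore tend to $m$, which proves the claim.

*Step 3: patching.* Fix $j$, and put
$$a_\alpha=h_\alpha^\varepsilon+\omega/j,\qquad a=\sum_\alpha\chi_\alpha a_\alpha.$$
The constants $C$ below are independent of $j$ and $\varepsilon$. Clearly $\omega/j\le a\le C\omega$. By (5) and (14),
$$Q_{a_\alpha}(v)\ge\big(\eta(v)h(v)\big)_\alpha^\varepsilon-\frac Cj\,\omega(v)^2\ge-C\omega(v)a_\alpha(v).\tag{15}$$
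By Step 2, $a_\alpha\le2a$ on $\operatorname{supp}\chi_\alpha$ when $\varepsilon$ is small in terms of $j$.

The form $\chi_\alpha dd^c\log\chi_\alpha$ is bounded because $\chi_\alpha=r_\alpha^2$. So (5), (7) and (15) give
$$Z_w\bar Z_w(\chi_\alpha a_\alpha)\ge-C\omega(v)a(v)$$
where $\chi_\alpha>0$. Where $\chi_\alpha=0$, the function $\chi_\alpha a_\alpha$ has a minimum, so the left side is nonnegative. Summing gives $Q_a(v)\ge-C\omega(v)a(v)$.

For the last inequality in (13), expand
$$Z_w\bar Z_wa=\sum\chi_\alpha Z_w\bar Z_wa_\alpha+2\operatorname{Re}\sum(\bar Z_w\chi_\alpha)Z_wa_\alpha+\sum(Z_w\bar Z_w\chi_\alpha)a_\alpha.$$
Fix a point where the convergence of Step 1 holds and which is a Lebesgue point of the coefficients of $\eta(v)h(v)$. For unit $v$, let $w$ minimize the left side. By (4) and $a\ge\omega/j$, this $w$ stays bounded as $\varepsilon\to0$.

The differences $a_\alpha-a_\beta$ and $Z_wa_\alpha-Z_wa_\beta$ tend to zero at this point. Since $\sum\chi_\alpha=1$, so do the last two sums. By (15),
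$$\liminf_{\varepsilon\to0}\ \min_{\omega(v)=1}\big(Q_a(v)-\eta(v)a(v)\big)\ge-C/j\quad\text{almost everywhere.}$$
Also $a\to h+\omega/j$ almost everywhere. We may therefore take $h_j=a$ with $\varepsilon=\varepsilon_j$ sufficiently small. ∎

## 5. Proof of Theorem C

We first construct test data on a manifold that is not of general type. The use of a birational model and a regularized divisor follows the approach of Guenancia [G].

**Lemma 7.** *Suppose that $K_X$ is not big, and that $X$ is projective or $K_X$ is nef. There is a constant $B_0$ such that the following data exist with $V>0$ arbitrarily small:*

1. *a modification $\pi:Y\to X$ and a Kähler form $\omega_Y$ with $\int\omega_Y^n=V$ and $\int\omega_Y\wedge\pi^*\omega^{n-1}\le B_0$;*
2. *a $B_0\omega$-plurisubharmonic function $\psi$ on $X$ with $\sup\psi=0$, and smooth positive volume forms $p_\tau$ on $Y$ decreasing to $\pi^*(e^\psi\omega^n)$ as $\tau\searrow0$;*
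3. *smooth forms $\sigma_\tau\ge0$ with $dd^c\log p_\tau\le\sigma_\tau$, such that for each $M$ and all sufficiently small $\tau$,*
$$\int_Y\sigma_\tau\wedge g^{n-1}\le3V$$
*for every Kähler form $g=\omega_Y+dd^c\varphi$ with $|\varphi|\le M$.*

*Proof.* **The nef case.** A nef class with positive top self-intersection is big [DP], so $c_1(K_X)^n=0$. For small $t>0$ choose a smooth $\psi$ with $\sup\psi=0$ and
$$\omega_Y=-\operatorname{Ric}(\omega)+t\omega+dd^c\psi>0.$$
Take $Y=X$, $p_\tau=e^\psi\omega^n$ and $\sigma_\tau=\omega_Y$. Then $V\to0$ as $t\to0$.

**The projective case.** Let $A$ be ample and let $\omega_A\in2\pi c_1(A)$ be Kähler. The class $K_X+tA$ is big exactly for $t>t_0$, where $t_0\ge0$, and its volume tends to zero as $t\searrow t_0$. Fix a rational $t\in(t_0,t_0+1)$.

The divisor $tA$ is $\mathbb Q$-linearly equivalent to a klt boundary. So the section ring of $K_X+tA$ is finitely generated [BCHM, Corollary 1.1.2]. Resolving the base ideal of a sufficiently divisible multiple gives $\pi:Y\to X$ with
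$$\pi^*(K_X+tA)\sim_{\mathbb Q}P+N,$$
where $P$ is semiample, $N\ge0$ and $P^n=\operatorname{vol}(K_X+tA)>0$.

Put $D=N+K_{Y/X}$. Since $K_{Y/X}$ is effective and exceptional, $\operatorname{vol}(P+rD)=P^n$ for $0\le r\le1$. At a nef and big class $P$, the derivative of the volume in the direction $D$ is $nP^{n-1}\cdot D$ [BFJ, Theorem A]. Hence $P^{n-1}\cdot D=0$.

Choose a smooth semipositive form $\omega_P\in2\pi c_1(P)$. Choose $m$ with $mD$ integral, and let $s$ be the canonical section of $mD$. Fix a smooth metric with $|s|\le1$, and denote its curvature by $m\beta$. Let $\omega_Y$ be $\omega_P$ plus a small multiple of a Kähler form. We can arrange that
$$V\le2\int\omega_P^n,\qquad\int(\omega_P+\beta)\wedge\omega_Y^{n-1}\le2V.$$
Since $N\ge0$, we can also arrange item 1 with $B_0$ independent of $t$. Moreover $V\to0$ as $t\searrow t_0$.

Choose a volume form $\Omega$ on $Y$ with $dd^c\log\Omega=\omega_P+\beta-t\pi^*\omega_A$, and put
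$$p_\tau=(|s|^2+\tau)^{1/m}\Omega.$$
Off $D$, define $\psi$ by $|s|^{2/m}\Omega=\pi^*(e^\psi\omega^n)$. It is bounded above because $D\ge K_{Y/X}$, and it satisfies $dd^c\psi\ge\operatorname{Ric}(\omega)-t\omega_A$. So it extends to a $B_0\omega$-plurisubharmonic function on $X$, after enlarging $B_0$ independently of $t$. Rescale $\Omega$ so that $\sup\psi=0$. This gives item 2.

Put $b_\tau=\tau/(|s|^2+\tau)$. By convexity of $x\mapsto\log(e^x+\tau)$,
$$\beta_\tau:=\beta+\tfrac1mdd^c\log(|s|^2+\tau)\ge b_\tau\beta\ge-C_1b_\tau\omega_Y,$$
with $C_1$ independent of $\tau$. Thus $\sigma_\tau=\omega_P+\beta_\tau+C_1b_\tau\omega_Y$ is semipositive and dominates $dd^c\log p_\tau$. Furthermore,
$$\int\sigma_\tau\wedge g^{n-1}\le2V+C_1\int b_\tau\,\omega_Y\wedge g^{n-1}.$$
The Chern–Levine–Nirenberg inequality (see [GZ]) bounds $\int|\log|s|^2|\,\omega_Y\wedge g^{n-1}$ uniformly when $|\varphi|\le M$. Since $b_\tau\le\sqrt\tau+\mathbf 1_{\{|s|^2<\sqrt\tau\}}$, the last integral in the display is $O(1/|\log\tau|)$, uniformly in $g$. This gives item 3. ∎

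**Proof of Theorem C.** Rescale $h$ and decrease $\delta$ so that $h\le\omega$. Let $h_j$ be given by Proposition 6. Suppose that $K_X$ is not big, and take the data of Lemma 7. Put
$$\tilde h_j=\pi^*h_j+\omega_Y/j.$$
Composing discs with $\pi$ in (4) and (5) gives
$$Q_{\tilde h_j}(v)\ge Q_{h_j}(\pi_*v)-\frac Cj\,\omega_Y(v)^2.\tag{16}$$
So $\tilde h_j$ is adapted to $\pi^*\eta$ on $(Y,\omega_Y)$.

Solve (8) in the class $[\omega_Y]$ with data $\tilde h_j$ and $p_\tau$. By Lemma 2, the potentials are bounded independently of $j$ and of $\tau\le1$. Fix $\tau$ so small that item 3 applies to all these solutions and $\int p_\tau\le2\int_X\omega^n$. By Proposition 5, for all large $j$ the solution $g$ satisfies
$$\int_Y\frac S{1+S}(\operatorname{tr}_g\pi^*\eta)\,g^n\le7nV,\qquad S=\operatorname{tr}_g\tilde h_j.\tag{17}$$

Identify $X$ and $Y$ outside sets of measure zero. We have $\int(\operatorname{tr}_\omega g)\,\omega^n\le nB_0$ and $\int g^n=V$. The integral $\int|\psi|\,\omega^n$ is bounded in terms of $B_0$ and $\omega$ [GZ]. Also $\tilde h_j\to h$ in measure.

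By Chebyshev's inequality, for large $j$ there is a subset $E'\subset E$, of at least half the measure of $E$, on which
$$\tilde h_j\le2\omega,\quad\operatorname{tr}_\omega\tilde h_j\ge\delta/2,\quad g\le B\omega,\quad g^n\le BV\omega^n,\quad\psi\ge-B.$$
Here $B$, and the positive constants $c_1,c_2$ below, depend only on $X,\omega,B_0,E,\delta$.

Put $T=\operatorname{tr}_g\omega$. On $E'$,
$$S\ge\frac\delta{2B},\qquad1+S\le(B+2)T,\qquad T\ge n(BV)^{-1/n},\qquad\operatorname{tr}_g\eta=\delta T.$$
The constant in (8) satisfies $c\ge V/(2\int_X\omega^n)$, and $p_\tau\ge e^{-B}\omega^n$ on $E'$. Therefore, on $E'$,
$$\frac S{1+S}(\operatorname{tr}_g\eta)\,g^n=\frac S{1+S}\cdot\frac{\delta T\,c\,p_\tau}{(1+S)^{1/2}}\ge c_1VT^{1/2}\omega^n.$$
Together with (17), this gives $c_2V^{1-1/(2n)}\le7nV$. That is false for small $V$. ∎

## 6. Compactness and proof of Theorem A

**Proposition 8.** *Suppose that (2) holds and that $\xi_i\ge-f_i\omega$, where the functions $f_i\ge0$ are bounded in $L^1$. Then the $\xi_i$ are bounded in $L^1$. After multiplying the $h_i$ by constants and passing to a subsequence,*
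$$\log h_i(v)\to\log h(v)\quad\text{in }L^1_{loc}(T^{1,0}X\setminus0),$$
*where $h$ is a measurable semipositive form that is nonzero almost everywhere.*

*Proof.* Put $U_i(x,v)=\log h_i(v)$ and $u_i=\log\operatorname{tr}_\omega h_i$. By (6),
$$Z_w\bar Z_wU_i\ge\xi_i(v)\ge-f_i\,\omega(v).\tag{18}$$
A semipositive form $a$ of trace one on $\mathbb C^n$ satisfies $\frac1n|\langle v,e\rangle|^2\le a(v)\le|v|^2$ for some unit vector $e$. Hence, on any fixed ball or sphere centred at $v=0$, the functions $U_i(x,\cdot)-u_i(x)$ are bounded above and bounded in $L^1$. These bounds are uniform in $i$ and locally uniform in $x$.

*Step 1: an $L^1$ bound.* Apply the Riesz formula to $\zeta\mapsto U_i(x+\zeta v,v)$ on a small disc. Then average over unit vectors $v$ and over the radius. By (18), locally,
$$u_i\le u_i*\gamma+G_i.$$
Here $\gamma$ is a fixed smooth radial probability density with small support and $\gamma(0)>0$. The function $G_i\ge0$ is a constant plus a convolution of $f_i$ with a fixed finite measure, so it is bounded in $L^1$.

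A partition of unity gives a global inequality $u_i\le\mathcal Mu_i+G_i$, with new $G_i$ bounded in $L^1$. The operator $\mathcal M$ satisfies $\mathcal M1=1$ and has a smooth nonnegative kernel that is positive on the diagonal. As $X$ is compact and connected, some power $\mathcal M^N$ has a kernel between $C^{-1}$ and $C$. Iterating gives $u_i\le\mathcal M^Nu_i+G_i'$, with $G_i'$ bounded in $L^1$.

Rescale $h_i$ so that $\max\mathcal M^Nu_i=0$. Then $\int u_i^+\omega^n$ is bounded. Evaluating $\mathcal M^Nu_i$ at its maximum gives $\int u_i^-\omega^n\le C^2\int u_i^+\omega^n$. So $u_i$ is bounded in $L^1$, and $U_i$ is bounded in $L^1_{loc}$.

*Step 2: derivative bounds.* We have
$$Z_0\bar Z_0U_i+f_i\,\omega(v)\ge\xi_i(v)+f_i\,\omega(v)\ge0.$$
Testing against cutoff functions shows that both sides are bounded in $L^1_{loc}$ on $\{v\ne0\}$. In particular, $\xi_i$ is bounded in $L^1$.

On concentric planar discs $D'\Subset D$ one has
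$$\|\nabla U\|_{L^1(D')}\le C\big(\|U\|_{L^1(D)}+\|U_{\zeta\bar\zeta}\|_{L^1(D)}\big).$$
Apply this along the lines $\zeta\mapsto(x+\zeta v,v)$ and integrate in $(x,v)$. It follows that $Z_0U_i$ is bounded in $L^1_{loc}$. Since $U_i$ is plurisubharmonic in $v$, its gradient in $v$ is also bounded in $L^1_{loc}$.

*Step 3: compactness.* We use the elementary commutator argument familiar from hypoelliptic theory. Consider the measure-preserving maps
$$A_s(x,v)=(x+sv,v),\qquad B_y(x,v)=(x,v+y).$$
By Step 2, composition with them changes $U_i$ by $O(|s|)$ and $O(|y|)$ respectively in $L^1_{loc}$, uniformly in $i$. Since
$$A_{-s}B_{-y}A_sB_y(x,v)=(x+sy,v),$$
translation by $z$ in the variable $x$ changes $U_i$ by $O(|z|^{1/2})$.

By the Kolmogorov–Riesz theorem, a subsequence converges in $L^1_{loc}$ and almost everywhere. For almost every $x$, the values $h_i(v)$ then have finite positive limits for almost every $v$. A Hermitian form is linearly determined by its values at $n^2$ generic vectors. So $h_i(x)$ converges to a nonzero semipositive form $h(x)$. ∎

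**Proof of Theorem A.** Apply Proposition 8, and put $U=\log h(v)$ and $u=\log\operatorname{tr}_\omega h$. By Fatou's lemma, $u\in L^1$. Passing to the limit in (18) gives
$$Z_w\bar Z_wU\ge\xi(v)\ge\xi_{ac}(v)\ge0.$$

Take $w=0$. For almost every $(x,v)$, the value $U(x,v)$ is at most the mean of $U(x+\zeta v,v)$ over a fixed small annulus in $\zeta$. Integrating over $1<|v|<2$ gives $u\le C+C\|u\|_{L^1}$ almost everywhere. Thus $h$ is bounded.

Choose $\delta>0$ and a set $E$ of positive measure on which $\xi_{ac}\ge\delta\omega$ and $\operatorname{tr}_\omega h\ge\delta$. With $\eta=\delta\mathbf 1_E\omega$, we have $Z_w\bar Z_wU\ge\eta(v)$.

Near a point with $v\ne0$, choose holomorphic coordinates on $T^{1,0}X$ in which $Z_w=\partial/\partial\zeta$. Mollifying in these coordinates gives
$$(e^{U^\varepsilon})_{\zeta\bar\zeta}\ge(\eta(v))^\varepsilon\,e^{U^\varepsilon}.$$
Dominated convergence yields (3). So $h$ is weakly quasi-negative, and Theorem C applies. ∎

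## 7. Proofs of Theorem B and the corollaries

**Proof of Theorem B(a).** Put $\xi_i=\eta_i-\theta_i$ and $F_i=\eta_i^n/\omega^n$. Pass to a subsequence along which $\int F_i^q\omega^n$ has a positive lower bound. We have $\theta_i\to0$ in $L^1$. By Proposition 8, $\xi_i$ is bounded in $L^1$. So along a further subsequence, $\xi_i$ and $\eta_i$ converge weakly to the same positive current $\xi$.

Since $nF_i^{1/n}\le\operatorname{tr}_\omega\eta_i$ and $q<1/n$, the functions $F_i^q$ are uniformly integrable. Hence no subsequence of $F_i$ tends to zero in measure. Along a subsequence, $\min(F_i^{1/n},1)$ therefore has a weak-$*$ limit $m\ge0$ that is not almost everywhere zero.

Let $\beta$ be a Hermitian metric with $\beta^n=\omega^n$. The arithmetic–geometric mean inequality gives $\operatorname{tr}_\beta\eta_i\ge nF_i^{1/n}$. Thus $\operatorname{tr}_\beta\xi_{ac}\ge nm$ almost everywhere. Taking the infimum over a countable dense family of such $\beta$ gives $\xi_{ac}^n\ge m^n\omega^n$. Theorem A now applies. ∎

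**Proof of Theorem B(b).** Suppose that the $\theta_i$ are smooth and closed. Then $[\theta_i]\to0$ in cohomology. If $f:\mathbb P^1\to X$ were nonconstant, (6) would give $dd^c\log h_i(f')\ge-f^*\theta_i$ as currents, since zeros of $f'$ contribute positive masses. The left side represents $2\pi c_1(K_{\mathbb P^1})$. Hence $\int f^*\theta_i\ge4\pi$ for all $i$, a contradiction.

Now suppose that $X$ has no rational curve. As in [T, W], we use two results. A compact Kähler manifold whose canonical bundle is not pseudoeffective is uniruled [O, Theorem 1.1]. Given this in lower dimensions, a compact Kähler manifold whose canonical bundle is pseudoeffective but not nef contains a rational curve [CH, Theorem 1.3].

So $K_X$ is nef, and it is big by (a). Then $X$ is Kähler and Moishezon, hence projective. A projective manifold of general type without rational curves has ample canonical bundle [DT, Lemma 2.1]. ∎

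**Proof of Corollary 1.** Otherwise there are such metrics $h_i$ with $\int k_{h_i}^+\omega^n\to0$. Theorem B(a), with $\theta_i=k_{h_i}^+\omega$ and $\eta_i=k_{h_i}^-\omega$, shows that $K_X$ is big. ∎

**Proof of Corollary 2.** If $H_h<0$ somewhere, then $X$ is projective by Theorem B(b). Let $f:X'\to X$ be a projective resolution of the subvariety. By (4) and (5),
$$Z_w\bar Z_w(f^*h)\ge Q_h(f_*v)\ge0.$$
On some nonempty open set, $f$ is an immersion into the locus where $H_h<0$. So $f^*h$ is weakly quasi-negative. If $\dim X'\ge2$, Theorem C applies. If $X'$ is a curve, integrating (6) gives $\deg K_{X'}>0$. ∎

**Remark.** "Big" cannot be replaced by "ample" or "nef" in Theorems A and B(a). Let $\pi:X\to X_0$ be the blow-up of a point on a compact ball quotient with its metric $h$, and put $h_i=\pi^*h+\omega/i$. As in (16), $k_{h_i}\le C$. Off the exceptional divisor, $k_{h_i}$ converges locally uniformly to a negative function. So the hypotheses of Theorem B(a) hold with $\theta_i=k_{h_i}^+\omega$ and $\eta_i=k_{h_i}^-\omega$, although $K_X$ is not nef. In particular, these hypotheses hold on manifolds that admit no metrics of the kind required in [ZZ] or [W].
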